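\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\begin{document}

\centerline{\large\textsc{Proper realizations of the zero Poisson structure}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\subsection*{Abstract}
We study which manifolds, with the zero Poisson structure, admit a proper symplectic realization. We show that all connected non-compact manifolds do. For closed manifolds we prove that the Poisson condition can be ignored over a ball: a fibration of a closed symplectic manifold which is Poisson outside a ball can be deformed to a realization after multiplying by a symplectic torus. For spheres it is therefore enough to control one fibre. Finally, we reduce the problem for any closed manifold to an extension problem for a symplectic form, and we show that the latter has a formal solution. We do not solve this extension problem, so the closed case is reduced but not settled.

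\tableofcontents

\section*{Introduction}
Every Poisson manifold has a symplectic realization, as Karas\"ev \cite{ka} and Weinstein \cite{ws} showed. Global conditions on the realization are much more restrictive. Crainic and Fernandes proved in \cite{cf} that a complete realization exists precisely when the Poisson manifold is integrable; complete realizations are then the Hamiltonian spaces of the symplectic groupoid, in the sense of Mikami and Weinstein \cite{mw}.

No such criterion is known for proper realizations, even when the bracket vanishes. In that case a proper realization is a fibration of a symplectic manifold with compact coisotropic fibres. Those of minimal dimension are Lagrangian fibrations, and by Duistermaat's work \cite{du} their bases are integral affine. When the dimension of the total space is left free, one arrives at the following question, which for spheres is raised by Crainic, Fernandes and M\u{a}rcu\c{t} \cite{cfm}.
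\begin{quote}
\emph{Which manifolds with the zero Poisson structure have a proper symplectic realization?}
\end{quote}
The question combines two difficulties. One has to produce a symplectic manifold fibring over the given base, and one has to satisfy an overdetermined system of equations, namely the vanishing of the brackets. Our main result removes these equations over any ball.

\begin{thm}[\ref{main}]
Let $M$ be a connected manifold of dimension $n\geq2$, let $N$ be a symplectic manifold and let $\pi:N\to M$ be a proper submersion. If $\pi$ is a Poisson map to the zero structure outside a closed ball of $M$, then $N\times\TT^{2n-2}$, with the product symplectic form, is a proper realization of $M$.
\end{thm}

We also answer the question for all connected non-compact manifolds (theorem \ref{open}); this is a short application of the submersion theorem of Phillips. For $S^n$, theorem \ref{main} reduces the question to a first order condition along a single fibre (corollary \ref{onefibre}). For an arbitrary closed manifold we construct a fibration which satisfies the hypotheses of theorem \ref{main}, except that over the ball its $2$-form is only known to be closed; the homotopical and cohomological conditions for making it symplectic there are met (theorem \ref{formal}).

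We stress what is \emph{not} proved: we do not produce that symplectic form, and we obtain no new closed manifold with a compact realization.

The proof of theorem \ref{main} collapses the ball onto a segment, where the brackets vanish trivially, and recovers the lost directions by moving the segment in a torus family. The second step is an explicit instance of Gromov's idea that an open submanifold can be wiggled until it is transverse to a given foliation; see the theory of directed embeddings in \cite[Ch.~4]{em}.

In \S\ref{open-s} we collect the basic properties of involutive maps and treat non-compact manifolds. In \S\ref{tori} we construct the torus family, and in \S\ref{ball} we use it to prove the main theorem. We specialize to spheres in \S\ref{spheres} and discuss general closed manifolds in \S\ref{closed}. Conventions are listed in the appendix.

\section{Involutive maps and open manifolds}\label{open-s}
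Let $N$ be a symplectic manifold. A smooth map $f:N\to M$ is \textsf{involutive} if
\[
\{u\circ f,v\circ f\}=0\qquad\text{for all }u,v\in C^\infty(M),
\]
that is, if it is Poisson for the zero structure on $M$. It is \textsf{involutive over} an open set $V\subset M$ if its restriction to $f^{-1}(V)$ is involutive. A \textsf{realization} of $M$ is a surjective involutive submersion; it is \textsf{compact} if $N$ is closed.

Involutivity is a local condition on $N$. The chain rule gives three more properties:
\begin{itemize}
\item[$i)$] if $f$ is involutive, so is $g\circ f$ for every smooth map $g$;
\item[$ii)$] a product of involutive maps is involutive;
\item[$iii)$] a map which factors through one real function is involutive.
\end{itemize}
By $i)$, a proper realization of $P$ yields one of $M$ whenever there is a proper surjective submersion $P\to M$. We apply this to a connected component $P$ of the orthonormal frame bundle of a connected Riemannian manifold $M$. The solder form and the Levi-Civita connection trivialize $TP$.

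We use the following case of the theorem of Phillips \cite{ph}; the existence of the map goes back to Hirsch \cite{hi}.
\begin{quote}
\emph{If $P$ is a connected non-compact $m$-manifold, every trivialization $TP\to\RR^m$ is homotopic, through trivializations, to the differential of a local diffeomorphism $P\to\RR^m$.}
\end{quote}

\begin{theorem}\label{open}
Every connected non-compact manifold, with the zero Poisson structure, has a proper symplectic realization.
\end{theorem}
\begin{proof}
The manifold $P$ above is connected, non-compact and parallelizable. Hence there is a local diffeomorphism $j:P\to\RR^m$, where $m=\dim P$. The form
\[
\sum_{i=1}^m\dd j_i\wedge\dd\vartheta_i
\]
on $P\times\TT^m$ is symplectic. The functions $j_i$ are local coordinates on $P$ and they commute. So the projection to $P$ is a proper realization, and we compose it with $P\to M$.
\end{proof}

\section{Torus families of diffeomorphisms}\label{tori}
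Throughout this section $n\geq2$.

\begin{lemma}\label{gauss}
There is an immersion $g:\TT^{n-1}\to\RR^n$ with a unit normal field $\nu:\TT^{n-1}\to S^{n-1}$ which is null-homotopic.
\end{lemma}
\begin{proof}
For $n=2$ take a figure eight, whose rotation number is zero.

For $n\geq3$, the manifold $\TT^{n-2}\times D^2$ embeds in $\RR^n$. This is clear for $n=3$. If it holds for $n$, the boundary $\TT^{n-1}\subset\RR^n\subset\RR^{n+1}$ has trivial normal bundle of rank two, which gives the claim for $n+1$. Let $g$ be the inclusion of the boundary and $\nu$ the outer normal. By the Poincar\'e--Hopf theorem,
\[
\deg\nu=\chi(\TT^{n-2}\times D^2)=0 .
\]
By Hopf's classification of maps to spheres, $\nu$ is null-homotopic.
\end{proof}

\begin{proposition}\label{family}
There is a smooth family $\varphi_{\theta,s}$, $(\theta,s)\in\TT^{n-1}\times[0,1]$, of diffeomorphisms of $\RR^n$, supported in a fixed compact set and with $\varphi_{\theta,0}=\mathrm{id}$, such that $\varphi_\theta:=\varphi_{\theta,1}$ has the following property. For each $C\geq1$ there is $\rho>0$ for which the vectors
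\begin{equation}\label{basis}
\partial_{\theta_1}\varphi_\theta(y),\ \dots,\ \partial_{\theta_{n-1}}\varphi_\theta(y),\ (\dd\varphi_\theta)_y\,w
\end{equation}
form a basis of $\RR^n$ whenever $|y|\leq\rho$, $w_1=1$ and $|w|\leq C$.
\end{proposition}
\begin{proof}
Take $g$ and $\nu$ as in lemma \ref{gauss}, and a smooth homotopy $\nu_s$ from the constant map $e_1$ to $\nu$. Lift it along the bundle $SO(n)\to S^{n-1}$, $A\mapsto Ae_1$. This gives a smooth family $A_{\theta,s}\in SO(n)$ with
\[
A_{\theta,0}=I,\qquad A_{\theta,1}e_1=\nu(\theta).
\]
The affine maps $a_{\theta,s}(y)=s\,g(\theta)+A_{\theta,s}y$ are the flows of the time-dependent vector fields $(\partial_sa_{\theta,s})\circ a_{\theta,s}^{-1}$. Multiply these fields by a compactly supported function equal to $1$ near all the images $a_{\theta,s}(\{|y|\leq1\})$. Let $\varphi_{\theta,s}$ be the resulting flows. Then
\[
\varphi_\theta(y)=g(\theta)+A_{\theta,1}y\qquad\text{for }|y|\leq1 .
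\]
At $y=0$ the first $n-1$ vectors in (\ref{basis}) are the $\partial_{\theta_i}g$, which form a basis of $\nu(\theta)^\perp$. The last one satisfies
\[
\langle A_{\theta,1}w,\nu(\theta)\rangle=\langle w,e_1\rangle=1 .
\]
So (\ref{basis}) is a basis at $y=0$. Since $(\theta,w)$ ranges over a compact set, it remains a basis for all sufficiently small $|y|$.
\end{proof}

\section{Removal of a ball}\label{ball}
Give $\TT^{2n-2}=\TT^{n-1}\times\TT^{n-1}$ the coordinates $(\theta,\eta)$ and the symplectic form $\sum\dd\theta_i\wedge\dd\eta_i$. The projection $\theta$ is involutive.

\begin{theorem}\label{main}
Let $M$ be a connected manifold of dimension $n\geq2$ and $B\subset M$ a closed ball. Let $N$ be a symplectic manifold and $\pi:N\to M$ a proper submersion which is involutive over $M\setminus B$. Then there is a proper realization
\[
\mu:\TT^{2n-2}\times N\longrightarrow M
\]
for the product symplectic form. It is homotopic to $\pi\circ\mathrm{pr}_N$ through proper submersions. In particular its fibre is $\TT^{2n-2}\times F$, where $F$ is the fibre of $\pi$.
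\end{theorem}
\begin{proof}
Fix a smooth function $\psi:\RR\to[0,1]$ which is $0$ on $(-\infty,2]$ and $1$ on $[3,\infty)$. Put $C=1+3\max|\psi'|$, let $\rho$ be the corresponding constant of proposition \ref{family}, and set $\delta=\rho/3$. The ball $B$ has a neighbourhood $U$ with a diffeomorphism $U\cong\RR^n$ sending $B$ to a round ball. After rescaling, $B=\{|x|\leq\delta\}$.

Write $x=(x_1,x')$. For $s\in[0,1]$ define
\[
c_s(x)=\Big(x_1,\ \big(s+(1-s)\,\psi(|x|/\delta)\big)\,x'\Big).
\]
Then $c_1=\mathrm{id}$, and $c_s(x)=x$ for $|x|\geq3\delta$. We extend $c_s$ and $\varphi_{\theta,s}$ to $M$ by the identity, and set
\[
\Psi_s:\TT^{n-1}\times M\to M,\qquad\Psi_s(\theta,x)=\varphi_\theta(c_s(x)).
\]

\emph{Each $\Psi_s$ is a submersion.} Outside $\{|x|\leq3\delta\}$ the map $c_s$ is locally the identity, and $\varphi_\theta$ is a diffeomorphism, so the derivative in $x$ is already onto. Suppose $|x|\leq3\delta$, and put $y=c_s(x)$ and $w=\partial_{x_1}c_s(x)$. We have $|y|\leq|x|\leq\rho$ and $w_1=1$, and
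\[
|w|\leq1+\frac{|x'|}{\delta}\max|\psi'|\leq C .
\]
The derivatives of $\Psi_s$ with respect to $\theta_1,\dots,\theta_{n-1},x_1$ are the vectors (\ref{basis}), which span.

It follows that
\[
\mu_s(\theta,\eta,z)=\Psi_s(\theta,\pi(z))
\]
is a submersion $\TT^{2n-2}\times N\to M$ for every $s$. It is proper, since $\pi$ is proper and $\Psi_s$ is the projection outside a compact set. It is surjective because $M$ is connected.

\emph{The map $\mu=\mu_0$ is involutive.} We first check that $c_0\circ\pi$ is involutive. On $\pi^{-1}(M\setminus B)$ this follows from the hypothesis and $i)$. On $\pi^{-1}(\{|x|<2\delta\})$ we have $c_0\circ\pi=(x_1\circ\pi,0)$, so $iii)$ applies. These two open sets cover $N$. By $ii)$, the map
\[
(\theta,\eta,z)\longmapsto(\theta,c_0(\pi(z)))
\]
is involutive. Its composition with $(\theta,x)\mapsto\varphi_\theta(x)$ is $\mu$, which is therefore involutive by $i)$.

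Finally, $\mu_s$ joins $\mu$ to $\mu_1=\varphi_\theta\circ\pi$, and $\varphi_{\theta,s}\circ\pi$ joins $\mu_1$ to $\pi\circ\mathrm{pr}_N$. Both homotopies are proper and consist of submersions. Ehresmann's theorem identifies the fibres.
\end{proof}

\begin{remark}
No condition is imposed on the symplectic form over $B$; the fibres of $\pi$ there may even be symplectic on open subsets. Thus any obstruction to the existence of a proper realization is already an obstruction to fibrations which are involutive only outside a ball.
\end{remark}

\section{Realizations of spheres}\label{spheres}
On a sphere the complement of a small disc is a ball, so almost all of the Poisson condition disappears.

\begin{theorem}\label{sphere}
For $n\geq2$ the following are equivalent:
\begin{itemize}
\item[$a)$] $S^n$, with the zero Poisson structure, has a compact realization;
\item[$b)$] there are a closed symplectic manifold $N$ and a submersion $N\to S^n$ which is involutive over some non-empty open set.
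\end{itemize}
\end{theorem}
\begin{proof}
Clearly $a)$ implies $b)$. Conversely, choose an open round disc inside the given open set, and apply theorem \ref{main} to its complement.
\end{proof}

Condition $b)$ can be checked on one fibre. We use Gotay's uniqueness theorem \cite{go}: two coisotropic embeddings of a closed presymplectic manifold $F$ are related by a symplectomorphism of neighbourhoods which is the identity on $F$.

\begin{corollary}\label{onefibre}
Let $N$ be a closed symplectic manifold and $\pi:N\to S^n$ a submersion, $n\geq2$. Let $x_1,\dots,x_n$ be coordinates centred at a point $q$, and put $F=\pi^{-1}(q)$. Suppose that the Hamiltonian vector fields $X_i$ of the functions $x_i\circ\pi$ are tangent to $F$, and that their restrictions to $F$ are the generators of a free $\TT^n$-action. Then $S^n$ has a compact realization.
\end{corollary}
\begin{proof}
The $X_i$ span the symplectic orthogonal of $TF$. Hence $F$ is coisotropic, and the kernel of the pullback $\omega_F$ of $\omega$ is tangent to the orbits. Choose a principal connection $(\alpha_1,\dots,\alpha_n)$ on $F$. Near $F\times\{0\}\subset F\times\RR^n$ the form
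\[
\omega_0=\omega_F+\sum_i\dd(p_i\alpha_i)
\]
is symplectic. It is $\TT^n$-invariant and $\iota_{X_i}\omega_0=-\dd p_i$. The $p_i$ are invariant, so they commute.

By Gotay's theorem we may regard $p=(p_1,\dots,p_n)$ as an involutive map on a neighbourhood of $F$ in $N$. At the points of $F$,
\[
\dd p_i=-\iota_{X_i}\omega=\dd(x_i\circ\pi).
\]
Therefore, writing $h=x\circ\pi$, the difference $p-h$ vanishes to second order along $F$.

Let $\chi$ be a compactly supported function on $\RR^n$, equal to $1$ near $0$. Replace $\pi$ near $F$ by
\[
h_\epsilon=h+\chi(h/\epsilon)\,(p-h).
\]
The difference $h_\epsilon-h$ is $O(\epsilon)$ in the $C^1$ norm, and it is $O(|h|^2)$ pointwise. For small $\epsilon$ we thus obtain a submersion $\pi':N\to S^n$ whose fibre over $q$ is still $F$, and which equals $p$ near $F$. As $N$ is compact, $\pi'$ is involutive over a neighbourhood of $q$. Theorem \ref{sphere} applies.
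\end{proof}

\begin{remark}\label{twist}
The bundle in $b)$ cannot be trivial. Suppose $N=S^n\times F$ has dimension $2d$, with $F$ connected.

If $n\geq3$, the class $[\omega]$ comes from $F$, so $[\omega]^d=0$.

If $n=2$, write $[\omega]=a+tu$, with $a\in H^2(F)$, $t\in\RR$ and $u$ a generator of $H^2(S^2)$. On a coisotropic fibre $\omega$ has rank $2d-4$, so $a^{d-1}=0$, and again $[\omega]^d=0$.

The symplectic volume must therefore come from a characteristic class of the bundle. This is the role of the vector bundle in the next section.
\end{remark}

\section{Closed manifolds}\label{closed}
Let $M$ be closed and connected, of dimension at least $2$. Let $P$ be a component of its orthonormal frame bundle, and put $m=\dim P$.

\begin{theorem}\label{formal}
There are a closed connected manifold $N$ of dimension $4m-2$, a submersion $\pi:N\to P$, a closed ball $B\subset P$ and a closed $2$-form $\omega$ on $N$ such that:
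\begin{itemize}
\item[$a)$] over $P\setminus B$ the form $\omega$ is symplectic and $\pi$ is involutive;
\item[$b)$] the restriction of $\omega$ to $\pi^{-1}(P\setminus B)$ extends to a non-degenerate $2$-form $\beta$ on $N$;
\item[$c)$] $\int_N\omega^{2m-1}>0$ for the orientation defined by $\beta$.
\end{itemize}
If the restriction in $b)$ extends to a symplectic form on $N$, then $M$ has a compact realization.
\end{theorem}
\begin{proof}
Fix a trivialization $\tau$ of $TP$, a closed ball $B$ and an interior point $o\in B$. By the theorem of Phillips there is a local diffeomorphism $j:P\setminus\{o\}\to\RR^m$ with $\dd j$ homotopic to $\tau$. Choose a smooth map $\tilde\jmath:P\to\RR^m$ equal to $j$ outside $B$. Running the homotopy with a cut-off parameter inside $B$, we also get a trivialization $\tau'$ of $TP$ equal to $\dd j$ outside $B$. On $Q=P\times\TT^m$ set
\[
\sigma=\sum_i\dd\tilde\jmath_i\wedge\dd\vartheta_i,\qquad
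\sigma'=\sum_i\tau'_i\wedge\dd\vartheta_i .
\]
Then $\sigma$ is exact, $\sigma'$ is non-degenerate, and the two agree over $P\setminus B$. We orient $Q$ by $\sigma'$.

By Bott's theorem \cite{bo} there is a complex vector bundle of rank $m$ on $S^{2m}$ with non-zero top Chern class. Pull it back by a map $Q\to S^{2m}$ of degree $\pm1$ which is constant outside a ball in the interior of $B\times\TT^m$. With the right choice of sign, the resulting bundle $E$ satisfies
\[
c_1(E)=\dots=c_{m-1}(E)=0,\qquad\langle c_m(E),[Q]\rangle<0 .
\]
It has a Hermitian metric and a unitary connection which are trivial over $P\setminus B$.

Let $N$ be the bundle of lines in $E$, and $\pi:N\to Q\to P$ the projection. The connection induces a closed form $\kappa$ on $N$ representing $c_1(\mathcal O(1))$. It restricts to the Fubini--Study form on the fibres of $N\to Q$. Over $P\setminus B$ it is the pullback of that form from $\mathbb{CP}^{m-1}$. Put
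\[
\omega=\kappa+\sigma .
\]
Over $P\setminus B$ this is the product of the Fubini--Study form and the form used in theorem \ref{open}, which proves $a)$.

Let $\kappa_v$ agree with $\kappa$ on the fibres of $N\to Q$ and have the horizontal distribution as its kernel. Then $\beta=\kappa_v+\sigma'$ satisfies $b)$.

Since $\sigma$ is exact and $[\kappa]^m=-c_m(E)$,
\[
\int_N\omega^{2m-1}=\int_N\kappa^{2m-1}=-\langle c_m(E),[Q]\rangle>0,
\]
which is $c)$.

If a symplectic extension exists, theorem \ref{main} gives a compact realization of $P$. Its composition with $P\to M$ is a compact realization of $M$.
\end{proof}

Conditions $b)$ and $c)$ are the classical necessary conditions for such a symplectic extension. We do not know whether one exists, for this or for another choice of $j$ and $E$. What theorem \ref{main} adds is that the extension need not satisfy any equation besides being closed.

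\appendix
\section{Notations and conventions}
Manifolds are smooth, Hausdorff, second countable and without boundary, except for the balls, discs and their products that appear explicitly. A closed ball in an $n$-manifold is a smoothly embedded copy of $D^n$. Fibres of realizations are not required to be connected. We write $\TT^k=\RR^k/\mathbb Z^k$, and $e_1$ is the first basis vector of $\RR^n$. The Hamiltonian vector field $X$ of a function $u$ is defined by $\iota_X\omega=-\dd u$. Pullbacks of forms and classes along bundle projections are left implicit.

\end{document}
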